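\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\id}{\mathrm{id}}

\title{A short construction of a tree ``factor'' of a Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of a theorem of Tim\'ar: for $d\geq 3$,
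the space $\R^d$ has an isometry-invariant random tiling by connected
indistinguishable tiles whose adjacency graph is the 3-regular tree. The
horizontal layers of $\Z^d$ are colored by a walk on the tree, and layers of the
same color are joined by tunnels. Indistinguishability comes from the
Hewitt--Savage law. Since the tiles are unions of unit cubes, the construction
also answers the discrete version of Benjamini's question.
\end{abstract}

\section{Introduction}\label{s.intro}

\begin{definition}\label{d.tiling}{\bf (Tilings and their graphs)}
A {\it locally finite tiling} of $\R^d$ is a family $\calP$ of disjoint connected
open polytopes, called {\it tiles}, whose closures cover $\R^d$, and only finitely
many of which meet any given ball. Tiles are allowed to be unbounded and to have
infinitely many faces. Join two tiles by an edge when their closures have a
$(d-1)$-dimensional face in common. If the resulting graph is isomorphic to $G$,
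then $\calP$ {\it represents} $G$.
\end{definition}

Write $T_3$ for the 3-regular tree and $V$ for its vertex set.

\begin{question}\label{q.main} (Benjamini, see \cite{T})
Can $T_3$ be represented by an isometry-invariant random tiling of $\R^3$ whose
tiles are indistinguishable?
\end{question}

To define the last word, identify a tile with its closure. Closed sets carry the
local Hausdorff (Fell) topology, as is usual for unbounded random sets. A
{\it property} is a Borel family of closed sets that is preserved by the
isometries of $\R^d$. The tiles are {\it indistinguishable} if, for each property,
either almost surely all tiles have it, or almost surely none does. We will prove
this even for properties {\it with scenery}, that is, for isometry-invariant Borel
sets of pairs $(P,\calP)$ with $P\in\calP$, in the manner of Lyons and Schramm
\cite{LS}. Here $\calP$ is encoded by the union of the boundaries of its tiles.

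Tim\'ar answered Question \ref{q.main} in \cite[Theorem 1.2]{T}; a weaker result
had appeared in \cite{T2}. Our purpose is to give a simpler proof of his theorem.

\begin{theorem}\label{t.main}{\bf (Tim\'ar's tree tiling)}
For every $d\geq 3$, the tree $T_3$ is represented by a random locally finite tiling
$\calP=\{P_v: v\in V\}$ of $\R^d$ whose law is isometry-invariant and whose tiles
are indistinguishable. The map $v\mapsto P_v$ is an $\Aut(T_3)$-invariant
decoration of $T_3$.
\end{theorem}

The last sentence needs an interpretation. In a decoration, tiles are regarded up
to isometry, so what can be observed at a vertex is the properties of its tile.
Invariance then means that
\begin{equation}\label{e.aut}
\Prob\bigl(P_{\phi v_i}\text{ has property }A_i\text{ for }i=1,\dots,k\bigr)
\quad\text{does not depend on }\phi\in\Aut(T_3),
\end{equation}
for any vertices $v_i$ and any properties $A_i$, with or without scenery. One could
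instead regard the whole family $(P_v)_{v\in V}$ up to one common isometry. In that
stronger sense we prove invariance under the vertex-transitive group BS(1,2), which
is also the group used in \cite{T}. Under the full group $\Aut(T_3)$, no random
tiling is invariant in the stronger sense, let alone with the tiles in fixed
position; see Proposition \ref{p.no}.

The same construction settles the discrete form of Benjamini's question
\cite[Question 7.1]{T}, which to our knowledge was still open. Call two clusters of
a bond percolation adjacent if some edge of $\Z^d$ joins them.

\begin{theorem}\label{t.lattice}{\bf (A tree of clusters in $\Z^d$)}
For every $d\geq 3$ there is an $\Aut(\Z^d)$-invariant bond percolation on $\Z^d$
whose clusters are infinite and indistinguishable and have adjacency graph $T_3$.
\end{theorem}

The proof in \cite{T}, the only earlier one that we know of, starts from an
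observation of Gaboriau: contracting suitable lines in the Cayley graph of the
amenable group BS(1,2) produces $T_3$. Tim\'ar represents this Cayley graph by
bounded tiles, using one-ended factor of iid spanning trees \cite{T3}, dyadic
partitions of these trees, and a duality for unimodular decorations. He then merges
the tiles along the lines, and deduces indistinguishability from an ergodicity lemma
for factor of iid decorations. That route also gives general theorems on amenable
graphs, which we neither use nor reprove.

Our proof has two steps.
\begin{enumerate}
\item Read off a bi-infinite walk $w$ on $T_3$ from the digits of a random 5-adic
integer, and give the $n$th horizontal layer of $\Z^d$ the color $w(n)$.
\item Take an independent Bernoulli site percolation. Whenever a cluster is a cube
whose top and bottom have the same color, join them by a tunnel inside the cube.
\end{enumerate}
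The color classes are the tiles. The proof quotes only three standard facts. Lazy
simple random walk on $\Z$ is recurrent. An iid field on $\Z^d$ is ergodic under
every nonzero translation. A measurable function of an iid sequence that is
unchanged by finite permutations is almost surely constant (Hewitt and Savage
\cite{HS}).

Several ideas are borrowed. The use of BS(1,2) is Gaboriau's, and nested tunnels
appear in \cite[Lemma 5.2]{T}, where they create new adjacencies. Lemma \ref{l.01}
says that a certain cocycle is ergodic. The existence of ergodic cocycles with
values in amenable groups is classical (see \cite{D} for references), and their
link with boundaries of random walks is found in Connes and Woods \cite{CW}. We
prove the lemma by passing to a recurrent abelian subgroup, which is the known way
to show that driftless random walks on groups such as BS(1,2) have trivial Poisson
boundary; see Kaimanovich and Vershik \cite{KV} and Kaimanovich \cite{K}.

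Sections \ref{s.walk} and \ref{s.tunnel} carry out the two steps, and Section
\ref{s.proof} deduces the theorems. Section \ref{s.remarks} is not needed for the
proofs.

\section{A walk on the tree; the ``Zero-one lemma''}\label{s.walk}

We use the following model of $T_3$. The vertices are the arithmetic progressions
$q+2^k\Z$, where $q\in\Z[1/2]$ and $k\in\Z$, and each is joined to its {\it parent}
$q+2^{k-1}\Z$. Every vertex has one parent and two children, and any two vertices
have a common ancestor, so this is the 3-regular tree. The group
$$\Gamma=\{t\mapsto 2^kt+q\,:\,k\in\Z,\ q\in\Z[1/2]\}\cong{\rm BS}(1,2)$$
acts on it by automorphisms, transitively on $V$. Let $o$ be the vertex $\Z$, and put
$$\alpha(t)=2t+1,\qquad \beta(t)=t/2 .$$
These maps generate $\Gamma$, because $\alpha\beta(t)=t+1$. Each of
$\alpha^{\pm1},\beta^{\pm1}$ moves $o$ to a neighbor of $o$.

Let $X$ be the set of 5-adic integers $\xi=\sum_{i\geq0}\xi_i5^i$ that are not in
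$\Z$, with the probability measure that makes the digits $\xi_i\in\{0,\dots,4\}$
iid uniform. Adding an integer preserves $X$ and this measure, and changes only
finitely many digits. Set
$$(s_0,s_1,s_2,s_3,s_4)=(\id,\alpha,\id,\beta,\id),\qquad
\pi_k(\xi)=s_{\xi_{k-1}}\cdots s_{\xi_1}s_{\xi_0}.$$
For $\xi\in X$ and $n\in\Z$, define
$$c(\xi,n)=\pi_k(\xi)^{-1}\pi_k(\xi+n)\in\Gamma,\qquad w_\xi(n)=c(\xi,n)\,o\in V,$$
where $k$ is so large that the digits of $\xi$ and $\xi+n$ agree from position $k$
on. The choice of $k$ does not matter. Hence $c(\xi,m+n)=c(\xi,m)\,c(\xi+m,n)$, and
\begin{equation}\label{e.shift}
w_\xi(m+n)=c(\xi,m)\,w_{\xi+m}(n).
\end{equation}
Adding 1 to $\xi$ turns its initial run of 4's (possibly empty) into 0's, and raises
the next digit from some $j\le 3$ to $j+1$. As $s_0=s_4=\id$,
\begin{equation}\label{e.step}
c(\xi,1)=s_j^{-1}s_{j+1}=\alpha,\ \alpha^{-1},\ \beta,\ \beta^{-1}
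\quad\text{for } j=0,1,2,3,\text{ respectively.}
\end{equation}
Therefore $w_\xi(n+1)=c(\xi,n)\,c(\xi+n,1)\,o$ is a neighbor of $w_\xi(n)$ for
every $n$. We call a map $\Z\to V$ with this property a {\it walk}.

\begin{lemma}\label{l.01}{\bf (Zero-one lemma)}
Let $p:X\times\Gamma\to\{0,1\}$ be measurable, and suppose that
$$p(\xi,\gamma)=p\bigl(\xi+m,\gamma\,c(\xi,m)\bigr)\qquad
\text{for all }\xi\in X,\ \gamma\in\Gamma,\ m\in\Z .$$
Then there is a constant $p_0$ such that $p(\xi,\gamma)=p_0$ for every $\gamma$ and
almost every $\xi$.
\end{lemma}

\begin{proof}
The affine map $\pi_k(\xi)$ has slope $2^{S_k}$, where $S_k$ is the number of 1's
minus the number of 3's among $\xi_0,\dots,\xi_{k-1}$. The sequence $(S_k)$ is a
lazy simple random walk, so almost surely it has infinitely many zeros. Cutting the
digit sequence at these zeros breaks it into an iid sequence of finite words. The
product of the $s_{\xi_i}$ along each word has slope 1, so it is a translation.

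Permute the first few words, of total length $k$, say. Only finitely many digits
change, so the result is $\xi+m$ for some $m\in\Z$. Since translations commute,
$\pi_k(\xi+m)=\pi_k(\xi)$. Thus $c(\xi,m)=\id$ and $p(\xi+m,\gamma)=p(\xi,\gamma)$.
By the Hewitt--Savage law, applied to the sequence of words, $p(\cdot,\gamma)$ is
almost surely equal to a constant $p_\gamma$.

By \eqref{e.step}, $c(\xi,1)$ takes each of the values $\alpha$ and $\beta$ with
positive probability. The hypothesis with $m=1$ now gives
$p_\gamma=p_{\gamma\alpha}=p_{\gamma\beta}$ for every $\gamma$. As $\alpha$ and
$\beta$ generate $\Gamma$, all the $p_\gamma$ are equal.
\end{proof}

\section{Connecting the layers by tunnels}\label{s.tunnel}

This section is deterministic. Fix $d\geq3$, a walk $w$, and a set
$\omega\subset\Z^d$. Write sites as $(y,n)\in\Z^{d-1}\times\Z$, call
$\Z^{d-1}\times\{n\}$ the $n$th {\it layer}, and let $\|\cdot\|$ be the maximum
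norm. For $u,v\in V$ and $j\geq0$, let $[v,u]_j$ be the vertex at distance
$\min(j,\dist(v,u))$ from $v$ on the geodesic from $v$ to $u$.

\begin{definition}\label{d.color}{\bf (Tunnels; the coloring)}
A {\it tunnel} is a connected component of $\omega$ that is a cube
$(z,m)+\{-r,\dots,r\}^d$, with $r\geq1$ and $w(m-r)=w(m+r)$. Writing $v$ for this
common value, color the sites of the tunnel by
$$f(y,n)=[v,w(n)]_{\|y-z\|}.$$
At sites that are in no tunnel, put $f(y,n)=w(n)$.
\end{definition}

Distinct tunnels are disjoint, so $f:\Z^d\to V$ is well defined. See Figure
\ref{f.tunnel}.

\begin{figure}[ht]
$$
\begin{array}{cc|ccccccc|cc}
\cline{3-9}
v&v& v&v&v&v&v&v&v &v&v\\
a&a& a&a&a&v&a&a&a &a&a\\
b'&b'& b'&b'&a&v&a&b'&b' &b'&b'\\
a&a& a&a&a&v&a&a&a &a&a\\
b&b& b&b&a&v&a&b&b &b&b\\
a&a& a&a&a&v&a&a&a &a&a\\
v&v& v&v&v&v&v&v&v &v&v\\
\cline{3-9}
\end{array}
$$
\caption{A vertical section through the axis of a tunnel with $r=3$, for the piece
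of walk $v,a,b,a,b',a,v$. Each layer passes around the axis in the remaining
dimensions.}\label{f.tunnel}
\end{figure}

Call $\omega$ {\it rich} if, for all $m\in\Z$ and $r\geq1$, some component of
$\omega$ has the form $(z,m)+\{-r,\dots,r\}^d$.

\begin{lemma}\label{l.tunnel}{\bf (Tunnel lemma)}
Neighboring sites have equal or neighboring colors. If $\omega$ is rich, then every
nonempty color class is infinite and connected.
\end{lemma}

\begin{proof}
Call a site {\it inner} if $\|y-z\|<r$ and $|n-m|<r$ for some tunnel. Let $L_n$ be
the set of sites in the $n$th layer that are not inner. All of $L_n$ has color
$w(n)$. Indeed, on the top and bottom of a tunnel we have $w(n)=v$. On its sides we
have $\|y-z\|=r\geq\dist(v,w(n))$, because $n$ is within $r$ of one of $m\pm r$.

If neither of two neighboring sites is inner, the first claim holds because $w$ is
a walk. Otherwise the two sites lie in the same tunnel. The claim then holds because
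$[v,u]_j$ moves by at most one step when $j$ changes by 1, or when $u$ moves to a
neighbor.

The second claim follows from the next three statements.

\smallskip
{\it (a) Each $L_n$ is infinite and connected.}
It is infinite because tunnels are finite and disjoint, and every tunnel that meets
the layer also meets $L_n$. Join two sites of $L_n$ by a path in the layer. A maximal
run of inner sites on this path lies in a single tunnel. It is preceded and followed
by sites of the ring $\{(y,n):\|y-z\|=r\}\subset L_n$ of that tunnel. The ring is
connected since $d-1\geq2$, so the run can be replaced by a detour along the ring.

\smallskip
{\it (b) If $i<k$ and $w(i)=w(k)$, then a path of this color joins $L_i$ to $L_k$.}
A tree is bipartite, so $k-i$ is even. By richness there is a tunnel with $m-r=i$
and $m+r=k$. Its axis $\{(z,n):i\leq n\leq k\}$ is the required path.

\smallskip
{\it (c) Every inner site $(y,n)$ is joined to some $L_k$ by a path of its own
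color.}
Let $j=\|y-z\|$, and let $u=[v,w(n)]_j$ be the color of the site. Since $u$ is on
the geodesic from $w(n)$ to $v=w(m+r)$, there is a first time $k\in[n,m+r]$ with
$w(k)=u$. If $k>n$, then $u\neq w(n)$, so $\dist(v,u)=j$. Moreover, the vertices
$w(n),\dots,w(k-1)$ then lie in one component of $T_3\setminus\{u\}$, which does not
contain $v$, so their geodesics to $v$ all pass through $u$. Hence, whether $k>n$ or
$k=n$, the vertical segment from $(y,n)$ to $(y,k)$ has color $u$. From $(y,k)$,
move within the $k$th layer to the side of the tunnel, never getting closer to the
axis. Each site on the way has color $[v,u]_{j'}$ for some
$j'\geq j\geq\dist(v,u)$, and this color is $u$. The last site is in $L_k$.
\end{proof}

\section{From the coloring to indistinguishable tiles}\label{s.proof}

Take $\xi\in X$ at random, and let $\omega$ be an independent Bernoulli(1/2) site
percolation on $\Z^d$. Almost surely $\omega$ is rich: for given $m$ and $r$, cubes
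that are far apart are components independently, with the same positive probability.
Let $f=f_{\xi,\omega}$ be the coloring given by $w_\xi$ and $\omega$.

Definition \ref{d.color} commutes with translations of $\Z^d$ and with automorphisms
of $T_3$. So \eqref{e.shift} gives, for every $x=(z,m)\in\Z^d$,
\begin{equation}\label{e.equiv}
f_{\xi,\omega}(x+\cdot)=c(\xi,m)\,f_{\xi+m,\,\omega-x}(\cdot).
\end{equation}

\begin{lemma}\label{l.colors}{\bf (All colors look alike)}
Let $B$ be a translation-invariant Borel set of maps $\Z^d\to V$. Then
$\Prob(\gamma f\in B)$ is 0 or 1, and is the same for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
For fixed $\xi$ and $\gamma$, let $p(\xi,\gamma)$ be the probability of
$\{\omega:\gamma f_{\xi,\omega}\in B\}$. By \eqref{e.equiv} with $m=0$, this event is
invariant under horizontal translations of $\omega$, so $p(\xi,\gamma)\in\{0,1\}$.
By \eqref{e.equiv} with $z=0$, we have $p(\xi,\gamma)=p(\xi+m,\gamma\,c(\xi,m))$.
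Now apply Lemma \ref{l.01}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t.main} and \ref{t.lattice}]
{\it The adjacency graph.}
The color $o=w_\xi(0)$ is always used. Apply Lemma \ref{l.colors} to the set of maps
that take the value $o$. It shows that almost surely $f$ takes every value
$\gamma^{-1}o$, that is, every value in $V$. By Lemma \ref{l.tunnel}, the color
classes are infinite and connected, and their adjacency graph is a spanning subgraph
of $T_3$. This subgraph is connected because $\Z^d$ is, so it is all of $T_3$.

Let $Q_v$ be the interior of $f^{-1}(v)+[-\frac12,\frac12]^d$. Two of these unit
cubes share a $(d-1)$-dimensional face exactly when their centers are neighbors.
Hence $\{Q_v:v\in V\}$ is a locally finite tiling that represents $T_3$.

\smallskip
{\it Invariance.}
In \eqref{e.equiv}, the factor $c(\xi,m)$ only renames the colors, and
$(\xi+m,\omega-x)$ has the law of $(\xi,\omega)$. So the unlabeled partition into
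color classes has a $\Z^d$-invariant law. Take $U$ uniform in $[0,1)^d$ and $O$
uniform in the orthogonal group, independent of each other and of $f$, and set
$$P_v=O(Q_v+U),\qquad \calP=\{P_v:v\in V\}.$$
Adding $U$ makes the law of the tiling invariant under all translations. Applying
$O$ keeps this invariance and adds invariance under orthogonal maps.

\smallskip
{\it Indistinguishability.}
Let $A$ be a property, with or without scenery. Whether $P_o$ has $A$ does not depend
on $U$ and $O$, and is expressed by a translation-invariant Borel condition
$f\in B$. The coloring $\gamma^{-1}f$ has the same classes as $f$, and its class of
color $v$ is $f^{-1}(\gamma v)$. Thus $P_{\gamma o}$ has $A$ if and only if
$\gamma^{-1}f\in B$. By Lemma \ref{l.colors} and the transitivity of $\Gamma$,
either almost surely all tiles have $A$, or almost surely none does.

\smallskip
{\it The decoration.}
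By the previous paragraph, the probability in \eqref{e.aut} is 1 if each $A_i$ is
almost sure, and 0 otherwise, whatever $\phi$ is. This completes the proof of
Theorem \ref{t.main}. Furthermore, any Borel event for the whole family
$(P_v)_{v\in V}$ that is preserved by isometries is also of the form $\{f\in B\}$
with $B$ translation-invariant. By Lemma \ref{l.colors} it has the same probability
for $(P_{\gamma v})_{v\in V}$, for every $\gamma\in\Gamma$. This is the stronger
invariance under BS(1,2) stated in the Introduction.

\smallskip
{\it The percolation.}
For Theorem \ref{t.lattice}, keep the edges of $\Z^d$ whose endpoints have the same
color, so that the clusters are the color classes. In place of $U$ and $O$, apply an
independent uniform automorphism of $\Z^d$ that fixes the origin. The resulting law
is $\Aut(\Z^d)$-invariant. The indistinguishability argument above applies unchanged
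to every $\Aut(\Z^d)$-invariant Borel set of pairs (cluster, configuration).
\end{proof}

\section{Remarks and further directions}\label{s.remarks}

We first justify our reading of the last sentence of Theorem \ref{t.main}. The
obstruction below is an elementary instance of Zimmer's principle that the range of
a cocycle of an amenable action is amenable \cite{Z}.

\begin{proposition}\label{p.no}{\bf (No joint invariance under $\Aut(T_3)$)}
Let $(P_v)_{v\in V}$ be any random tiling of $\R^d$ indexed by $V$. Then there are
$\phi\in\Aut(T_3)$ and a Borel event, preserved when one isometry is applied to all
tiles, that has different probabilities for $(P_v)_{v\in V}$ and for
$(P_{\phi v})_{v\in V}$.
\end{proposition}

\begin{proof}
For $H\subset V$ and $R=1,2,\dots$, let $\rho_R(H)$ be the fraction of the ball of
radius $R$ about the origin that is covered by the tiles $P_v$, $v\in H$. Let
$H_1,H_2,H_3$ be the components of $T_3\setminus\{o\}$. By weak compactness in $L^2$
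and Mazur's lemma, there are finite convex combinations $\bar\rho_k$ of
$\{\rho_R:R\geq k\}$, with deterministic weights, such that $\bar\rho_k(H_i)$
converges in $L^2$ for $i=1,2,3$. Passing to a subsequence, we may assume that the
convergence is almost sure. Put $\rho(H)=\limsup_k\bar\rho_k(H)$. This Borel function
of $(P_v)_{v\in V}$ is unchanged by isometries, since a fixed isometry changes
$\rho_R(H)$ by $O(1/R)$. Almost surely,
$$\rho(H_i)+\rho(V\setminus H_i)=1\quad(i=1,2,3),\qquad
\rho(H_1)+\rho(H_2)+\rho(H_3)\leq1 .$$
For each $i$, some automorphism exchanges $H_i$ and $V\setminus H_i$. If the
proposition failed, we would therefore have $\E\,\rho(H_i)=1/2$ for $i=1,2,3$, which
contradicts the inequality.
\end{proof}

\begin{remark}{\bf (Other degrees; translations)}
For an integer $b\geq2$, use the progressions $q+b^k\Z$ with $q\in\Z[1/b]$, and the
maps $\alpha(t)=bt+1$ and $\beta(t)=t/b$. The same proof then gives both theorems
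for the $(b+1)$-regular tree. Also, Lemma \ref{l.colors} assumes only translation
invariance. So if $O$ is omitted, we get a translation-invariant tiling whose tiles
cannot be distinguished even by translation-invariant properties.
\end{remark}

Tim\'ar asks which other transitive graphs can be represented by indistinguishable
tiles \cite[Question 7.4]{T}. Our tunnels contract a closed walk along geodesics, and
Lemma \ref{l.tunnel} relies on the graph being a tree. Graphs with cycles would need
a different way of joining the layers.

\end{document}
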